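\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\sL}{\mathsf L}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ov}{\overline}

\begin{document}

\title[The inertia theorem for Hankel operators]{A short proof of the inertia theorem for Hankel operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hankel operators, sign-function, inertia, Laplace convolution}
\subjclass[2020]{47B35, 47B25}

\begin{abstract}
By a theorem of D.~R.~Yafaev, a self-adjoint Hankel operator and the multiplication by its sign-function have the same total multiplicities of positive and of negative spectrum. We give a short proof which covers the whole original class of distributional kernels and all bounded operators. It uses only the Fourier transform and Euler's integral for the gamma function. The Nehari theorem and the theory of Hardy spaces are replaced by an explicit expansion of a test function in convolution squares. This expansion also sharpens the original estimate on the kernel of a bounded Hankel operator.
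\end{abstract}

\maketitle

\section{Introduction}

{\bf 1.1.}
The Hankel operator with kernel $h$ acts in $L^2(\R_+)$ by the formula
\[
(Hf)(t)=\int_0^\infty h(t+\tau)f(\tau)\,d\tau .
\]
For self-adjoint $H$, let $N_+(H)$ and $N_-(H)$ be the total multiplicities of its strictly positive and strictly negative spectra. D.~R.~Yafaev \cite{Y1} discovered how to read these numbers from the kernel. Put
\begin{equation}\label{eq:bs0}
b(\xi)=\frac1{2\pi\Gamma(1-i\xi)}\int_0^\infty h(t)t^{-i\xi}dt,
\qquad s(x)=\int_{-\infty}^\infty e^{ix\xi}b(\xi)\,d\xi .
\end{equation}
If $B$ is the convolution with $b$ and $S$ is the multiplication by the \emph{sign-function} $s$, then
\begin{equation}\label{eq:inertia0}
N_\pm(H)=N_\pm(B)=N_\pm(S).
\end{equation}
The purpose of this note is to prove \eqref{eq:inertia0} in full generality by elementary means.

\medskip

{\bf 1.2.}
The factor $1/\Gamma(1-i\xi)$ grows exponentially. Hence $b$ and $s$ are in general distributions, and \eqref{eq:inertia0} is a statement about quadratic forms. It rests on two assertions.

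\smallskip

(A) Let $h$ belong to the class $\cZ_+'$ of kernels for which the first integral in \eqref{eq:bs0} exists as a distribution. Then the forms of $H$, $B$ and $S$, on suitable sets of test functions, are carried into one another by explicit linear bijections.

\smallskip

(B) The kernel of every bounded Hankel operator $H$ belongs to $\cZ_+'$, and its form in (A) is indeed $(Hf,f)$.

\smallskip

Assertion (A) is essentially algebraic. The analysis lies in (B), without which formula \eqref{eq:bs0} has no meaning for a general bounded operator.

\medskip

{\bf 1.3.}
In \cite{Y1}, assertion (A) is obtained from the Mellin inversion formula and the beta integral. The proof of (B) there has four stages. One derives commutation relations for $H$, transfers them to the Hardy space, applies the Nehari theorem \cite{Ne} to get a bounded symbol, and estimates the $L^1$-norm of an oscillatory integral (Section~3 and Appendix~A of \cite{Y1}).

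Later Yafaev \cite{Y2} (see also the survey \cite{Y3}) observed that the identity behind (A) expresses the multiplicativity of the Laplace transform $\sL$. This gives a very short proof of a variant of \eqref{eq:inertia0} in which $s$ is replaced by the functional $(\sL^*)^{-1}h$ on $\sL C_0^\infty(\R_+)$. That variant does not by itself give a meaning to \eqref{eq:bs0}, which requires other test functions. For bounded $H$, the functional is extended to a larger class in \cite[Theorem~3.1]{Y2} by means of the inner--outer factorization in Hardy spaces.

\medskip

{\bf 1.4.}
Our main point is that neither symbols nor Hardy spaces are needed. If $\star$ denotes the convolution on the half-line, then
\begin{equation}\label{eq:idea}
(e^{i\mu t}\varphi)\star(e^{i\mu t}\varphi)=e^{i\mu t}(\varphi\star\varphi).
\end{equation}
So, for a fixed bump function $\varphi$, the boundedness of $H$ shows at once that the product $(\varphi\star\varphi)h$ has a bounded Fourier transform. This bound is uniform under dilations of $\varphi$, and a partition of unity gives $h\in\cZ_+'$. The argument replaces all four stages listed above. Decompositions of this kind are familiar from the study of Hankel operators with symbols in Besov classes; see V.~V.~Peller \cite[Chapter~6]{Pe}, R.~Rochberg \cite{Ro}, and K.~Bampouras and K.-M.~Perfekt \cite{BP}. We do not know of their earlier use for \eqref{eq:inertia0}.

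For (A) we claim no new idea. We combine the multiplicativity of $\sL$, as in \cite{Y2}, with its classical representation as a convolution in the logarithmic variable, which appears in \cite[Lemma~2.8]{Y1}. The gain in this part is only one of arrangement: the single equation \eqref{eq:key} shows both that the Hankel form is well defined and that it equals the form of $S$. No result of the papers quoted above is used in the proofs.

\medskip

{\bf 1.5.}
Assertions (A) and (B) are proved in Sections~2 and~3, where $h$ may be complex. Equality \eqref{eq:inertia0} is deduced in Section~4. Statements of \cite{Y1} are numbered as in its arXiv version of March 2013.

We write
\[
(\Phi v)(\xi)=(2\pi)^{-1/2}\int_{-\infty}^\infty e^{-ix\xi}v(x)\,dx,\qquad
(\sL f)(\lambda)=\int_0^\infty e^{-\lambda t}f(t)\,dt,
\]
and $(\cJ g)(\xi)=g(-\xi)$. The convolution on $\R$ is denoted by $*$, and $\|\cdot\|$ is the $L^2$-norm or the operator norm. The space $\cZ=\Phi^*C_0^\infty(\R)$ carries the topology of $C_0^\infty(\R)$. It is closed under products and complex conjugation, and it is continuously and densely embedded in the Schwartz space $\cS$. Distributions are antilinear functionals, so that the duality $\la\cdot,\cdot\ra$ extends the scalar product of $L^2$.

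\section{The main identity}

{\bf 2.1.}
We begin with the definitions of \cite{Y1}. Test functions $F$ and distributions $h$ on $\R_+$ are transferred to $\R$ by the rule
\begin{equation}\label{eq:log}
\Omega(x)=F(e^x),\qquad \la\theta,\Omega\ra=\la h,F\ra ,
\end{equation}
that is, $\theta(x)=e^xh(e^x)$. One writes $F\in\cZ_+$ if $\Omega\in\cZ$, and $h\in\cZ_+'$ if $\theta\in\cZ'$. In the latter case $\Phi\theta\in C_0^\infty(\R)'$. Since the gamma function has no zeros, \eqref{eq:bs0} acquires the following meaning.

\begin{definition}\label{def}
For $h\in\cZ_+'$, set
\[
b=(2\pi)^{-1/2}\,\Gamma(1-i\xi)^{-1}\Phi\theta\in C_0^\infty(\R)',
\qquad s=(2\pi)^{1/2}\Phi^*b\in\cZ'.
\]
\end{definition}

The operator $(Uf)(x)=e^{x/2}f(e^x)$ maps $L^2(\R_+)$ unitarily onto $L^2(\R)$, so the set $\cD=U^{-1}\cZ$ is dense in $L^2(\R_+)$. The formulas
\begin{equation}\label{eq:fgu}
g=\Gamma(1/2+i\xi)\,\Phi Uf,\qquad u=\Phi^*g
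\end{equation}
define linear bijections $\cD\to C_0^\infty(\R)\to\cZ$, again because $\Gamma$ has no zeros. The three forms to be compared are
\[
h[f_1,f_2]=\la h,\bar f_1\star f_2\ra,\quad
b[g_1,g_2]=\la b,(\cJ\bar g_1)*g_2\ra,\quad
s[u_1,u_2]=\la s,\bar u_1u_2\ra,
\]
where
\[
(\bar f_1\star f_2)(t)=\int_0^t\ov{f_1(\tau)}f_2(t-\tau)\,d\tau .
\]
They are considered on $\cD$, $C_0^\infty(\R)$ and $\cZ$, respectively. That the first one makes sense is a part of Theorem~\ref{identity}.

\medskip

{\bf 2.2.}
For $\alpha>0$, the function $k_\alpha(x)=\exp(-\alpha x-e^{-x})$ belongs to $\cS$.

\begin{lemma}\label{euler}
If $v$ is a bounded continuous function on $\R$, then
\begin{gather}
(k_\alpha*v)(x)=\lambda^\alpha\int_0^\infty e^{-\lambda t}t^{\alpha-1}v(\ln t)\,dt,
\qquad \lambda=e^{-x},\label{eq:kL}\\
\Phi(k_\alpha*v)=\Gamma(\alpha+i\xi)\,\Phi v\quad\text{in }\cS'.\label{eq:kF}
\end{gather}
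In particular, $k_\alpha*v\in\cZ$ if and only if $v\in\cZ$.
\end{lemma}

\begin{proof}
The substitution $t=e^y$ in $\int k_\alpha(x-y)v(y)dy$ gives \eqref{eq:kL}. The substitution $t=e^{-x}$ turns $\int e^{-ix\xi}k_\alpha(x)dx$ into Euler's integral for $\Gamma(\alpha+i\xi)$, which gives \eqref{eq:kF}. This factor is smooth and has no zeros, whence the last assertion.
\end{proof}

\begin{theorem}\label{identity}
Let $h\in\cZ_+'$ and $f_1,f_2\in\cD$, and define $g_j,u_j$ by \eqref{eq:fgu}. Then $\bar f_1\star f_2\in\cZ_+$ and
\begin{equation}\label{eq:main}
h[f_1,f_2]=s[u_1,u_2]=b[g_1,g_2].
\end{equation}
\end{theorem}

\begin{proof}
Since $\Phi\theta=\ov{\Gamma(1+i\xi)}\,\Phi s$, formula \eqref{eq:kF} yields
\begin{equation}\label{eq:dual}
\la h,F\ra=\la s,k_1*\Omega\ra,\qquad F\in\cZ_+ .
\end{equation}
Now let $F=\bar f_1\star f_2$. As a convolution of two $L^2$-functions, $F$ is bounded and continuous. By Lemma~\ref{euler}, we have $u_j(x)=\lambda^{1/2}(\sL f_j)(\lambda)$ and $(k_1*\Omega)(x)=\lambda(\sL F)(\lambda)$ for $\lambda=e^{-x}$. Fubini's theorem gives $\sL F=\ov{\sL f_1}\,\sL f_2$, that is,
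\begin{equation}\label{eq:key}
k_1*\Omega=\bar u_1u_2 .
\end{equation}
The right-hand side lies in $\cZ$. Hence $\Omega\in\cZ$ by Lemma~\ref{euler}, and \eqref{eq:dual} becomes the first equality in \eqref{eq:main}. The second one holds because $\Phi(\bar u_1u_2)=(2\pi)^{-1/2}(\cJ\bar g_1)*g_2$.
\end{proof}

In view of \eqref{eq:kL}, relation \eqref{eq:dual} is the weak form of the reconstruction formula
\[
h(t)=\int_0^\infty e^{-\lambda t}s(-\ln\lambda)\,d\lambda .
\]
Thus Theorem~2.9 of \cite{Y1} has been obtained along the way.

\section{Bounded Hankel operators}

{\bf 3.1.}
In this section $h$ is any distribution in $C_0^\infty(\R_+)'$ for which there is a bounded operator $H$ in $L^2(\R_+)$ such that
\begin{equation}\label{eq:H}
(Hf_1,f_2)=\la h,\bar f_1\star f_2\ra
\end{equation}
for all $f_1,f_2\in C_0^\infty(\R_+)$. We define $\theta\in C_0^\infty(\R)'$ by \eqref{eq:log}. The next lemma takes the place of the Nehari theorem.

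\begin{lemma}\label{local}
There is an absolute constant $C$ such that
\[
|\la\theta,\Omega\ra|\le C\|H\|\max_{x\in\R}\big(|\Omega(x)|+|\Omega'(x)|\big)
\]
for every $y\in\R$ and every smooth $\Omega$ supported in $[y-1,y+1]$.
\end{lemma}

\begin{proof}
Fix $\varphi\in C_0^\infty(\R_+)$ such that $\varphi\ge0$, $\|\varphi\|=1$ and $\varphi>0$ on $[1/(2e),e/2]$. Then $\psi=\varphi\star\varphi$ is strictly positive on $[1/e,e]$. Put $a=e^y$ and
\[
f_\mu(t)=a^{-1/2}e^{i\mu t/a}\varphi(t/a),\qquad\mu\in\R .
\]
Then $\|f_\mu\|=1$ and, as in \eqref{eq:idea}, $(f_\mu\star f_\mu)(t)=e^{i\mu t/a}\psi(t/a)$.

Define $G\in C_0^\infty(\R)$ by $G(t)=\Omega(y+\ln t)/\psi(t)$ on $[1/e,e]$ and by zero elsewhere. The function $F(t)=\Omega(\ln t)$ equals $G(t/a)\psi(t/a)$, so the Fourier inversion formula for $G$ gives
\begin{equation}\label{eq:squares}
F=(2\pi)^{-1/2}\int_{-\infty}^\infty(\Phi G)(\mu)\;f_\mu\star f_\mu\;d\mu .
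\end{equation}
The functions $f_\mu\star f_\mu$ have a common compact support in $\R_+$, their derivatives grow polynomially in $\mu$, and $\Phi G\in\cS$. We may therefore apply $h$ under the integral sign. By \eqref{eq:H}, $|\la h,f_\mu\star f_\mu\ra|=|(H\bar f_\mu,f_\mu)|\le\|H\|$. Using the Schwarz inequality with the weight $1+\mu^2$, we find
\[
|\la\theta,\Omega\ra|\le(2\pi)^{-1/2}\|H\|\int_{-\infty}^\infty|(\Phi G)(\mu)|\,d\mu
\le\|H\|\big(\|G\|+\|G'\|\big).
\]
Finally, $\|G\|+\|G'\|\le C\max(|\Omega|+|\Omega'|)$, where $C$ depends on $\varphi$ only.
\end{proof}

\medskip

{\bf 3.2.}
Fix $\kappa>1$ and set
\[
p(v)=\sup_{x\in\R}\,(1+|x|)^\kappa\big(|v(x)|+|v'(x)|\big).
\]

\begin{theorem}\label{bounded}
The distribution $\theta$ is tempered, and
\begin{equation}\label{eq:temp}
|\la\theta,\Omega\ra|\le C_\kappa\|H\|\,p(\Omega),\qquad\Omega\in\cS .
\end{equation}
In particular, $h\in\cZ_+'$. Moreover, \eqref{eq:H} holds for all $f_1,f_2\in\cD$.
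\end{theorem}

\begin{proof}
Take $\chi\in C_0^\infty(-1,1)$ with $\sum_{n\in\mathbb Z}\chi(x-n)=1$. For $\Omega\in C_0^\infty(\R)$, Lemma~\ref{local} bounds the value of $\theta$ on $\chi(x-n)\Omega(x)$ by a constant times $(1+|n|)^{-\kappa}\|H\|p(\Omega)$. Summing over $n$, we get \eqref{eq:temp} on $C_0^\infty(\R)$. By density, $\theta$ has a unique continuous extension to $\cS$, with the same estimate.

Next, let $v_j=Uf_j\in\cS$ and $\Omega(x)=(\bar f_1\star f_2)(e^x)$. The substitution $\tau=re^x$ gives
\[
\Omega(x)=\int_0^1\ov{v_1(x+\ln r)}\;v_2(x+\ln(1-r))\,\frac{dr}{\sqrt{r(1-r)}} .
\]
Since $1+|x|\le(1+|x+\ln r|)(1+|\ln r|)$, the Leibniz rule shows that
\begin{equation}\label{eq:cont}
p(\Omega)\le p(v_1)\,p(v_2)\int_0^1\frac{(1+|\ln r|)^\kappa}{\sqrt{r(1-r)}}\,dr ,
\end{equation}
and the integral is finite. Given $f_j\in\cD$, choose $f_j^{(n)}\in C_0^\infty(\R_+)$ such that $Uf_j^{(n)}\to Uf_j$ in $\cS$, and write \eqref{eq:H} for $f_1^{(n)},f_2^{(n)}$. The left-hand side tends to $(Hf_1,f_2)$ because $H$ is bounded. The right-hand side tends to $h[f_1,f_2]$ by \eqref{eq:temp} and \eqref{eq:cont}.
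\end{proof}

Thus $(Hf_1,f_2)=b[g_1,g_2]=s[u_1,u_2]$ on $\cD$. If the spaces of functions $g$ and $u$ are completed in the norm $\|f\|$ carried over by \eqref{eq:fgu}, these identities extend by continuity to all $f_1,f_2\in L^2(\R_+)$.

\begin{remark}
Theorem~3.8 of \cite{Y1} gives \eqref{eq:temp} with two derivatives of $\Omega$ and $\kappa>2$. Here one derivative and $\kappa>1$ suffice. The value $\kappa=1$ is excluded by the Carleman operator, for which $h(t)=t^{-1}$ and $\theta=1$. The derivative cannot be dropped, as the kernel $e^{-it^2}$ of \cite[Example~3.9]{Y1} shows.
\end{remark}

\section{Inertia and sign-definiteness}

{\bf 4.1.}
For a real quadratic form $q$ on a linear space, let $N_\pm(q)\in\{0,1,\dots,\infty\}$ be the supremum of the dimensions of subspaces on which $\pm q$ is positive definite. These numbers are preserved by linear bijections. If $h$ is real, then so is $h[f,f]$, because $\bar f\star f$ is a real function. Hence \eqref{eq:fgu} and Theorem~\ref{identity} give Theorems~4.1 and~4.2 of \cite{Y1}.

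\begin{theorem}\label{forms}
For every real $h\in\cZ_+'$,
\[
N_\pm(h)=N_\pm(b)=N_\pm(s).
\]
In particular, if one of the three forms is nonnegative $($nonpositive$)$, then so are the other two.
\end{theorem}

\medskip

{\bf 4.2.}
To pass to operators, we use a standard observation.

\begin{lemma}\label{dense}
The numbers $N_\pm(q)$ of a bounded Hermitian form on a normed space do not change when $q$ is restricted to a dense subspace.
\end{lemma}

\begin{proof}
If the matrix $\{\pm q[w_j,w_k]\}_{j,k=1}^n$ is positive definite, it remains so when the $w_j$ are replaced by sufficiently close vectors of the dense subspace. These vectors are then linearly independent, and $\pm q$ is positive definite on their span.
\end{proof}

\begin{theorem}\label{operators}
For every bounded self-adjoint Hankel operator $H$, the distributions $b$ and $s$ are well defined and
\[
N_\pm(H)=N_\pm(b)=N_\pm(s).
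\]
In particular, $\pm H\ge0$ if and only if $\pm\la s,|u|^2\ra\ge0$ for all $u\in\cZ$.
\end{theorem}

\begin{proof}
By the spectral theorem, $N_\pm(H)=N_\pm(q)$ for the form $q[f,f]=(Hf,f)$ on $L^2(\R_+)$. By Lemma~\ref{dense}, we may restrict $q$ to $\cD$. There it equals $h[f,f]$ by Theorem~\ref{bounded}, and it remains to apply \eqref{eq:fgu} and \eqref{eq:main}.
\end{proof}

When $s$ is a function, $N_\pm(s)$ are the spectral multiplicities of a genuine multiplication operator. The following known fact (see \cite{Y2}) includes Theorem~4.3 of \cite{Y1}.

\begin{corollary}
Let $h\in\cZ_+'$ be real, and let $(1+|x|)^{-m}s\in L^1(\R)$ for some $m$. Then $N_\pm(h)=0$ if $\pm s\le0$ almost everywhere, and $N_\pm(h)=\infty$ otherwise.
\end{corollary}

\begin{proof}
The first case is clear from Theorem~\ref{forms}. The form $\int s|u|^2dx$ is bounded on $X=L^2(\R;(1+|s|)dx)$. The space $\cS$, and hence $\cZ$, is continuously and densely embedded in $X$, so by Lemma~\ref{dense} we may compute $N_\pm(s)$ on $X$. If the set where $\pm s>0$ has positive measure, the functions in $X$ vanishing outside this set form an infinite-dimensional subspace on which $\pm\int s|u|^2dx$ is positive definite.
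\end{proof}

\begin{thebibliography}{9}

\bibitem{BP} K.~Bampouras and K.-M.~Perfekt, \emph{Besov spaces and Schatten class Hankel operators for Hardy and Paley--Wiener spaces in higher dimensions}, arXiv:2409.04184.

\bibitem{Ne} Z.~Nehari, \emph{On bounded bilinear forms}, Ann. of Math. {\bf 65} (1957), 153--162.

\bibitem{Pe} V.~V.~Peller, \emph{Hankel operators and their applications}, Springer, 2003.

\bibitem{Ro} R.~Rochberg, \emph{Toeplitz and Hankel operators on the Paley--Wiener space}, Integral Equations Operator Theory {\bf 10} (1987), 187--235.

\bibitem{Y1} D.~R.~Yafaev, \emph{Criteria for Hankel operators to be sign-definite}, arXiv:1303.4040; revised version in Anal. PDE {\bf 8} (2015), 183--221.

\bibitem{Y2} D.~R.~Yafaev, \emph{Quasi-diagonalization of Hankel operators}, arXiv:1403.3941.

\bibitem{Y3} D.~R.~Yafaev, \emph{A new representation of Hankel operators and its spectral consequences}, St. Petersburg Math. J. {\bf 30} (2019), 601--619.

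\end{thebibliography}

\end{document}
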